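\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EG}{\mathbf E}
\newcommand{\Et}{E_\tau}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\bf\large FINITE SIZE EFFECTS FOR THE DILUTE DERRIDA MODEL AT FINITE $P$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the exponent of the decoding failure probability in the dilute
$P$-spin model for large fixed $P$, without the random energy approximation. It
is the R\'enyi divergence of order $1/2$ between the ferromagnetic and the
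unbiased laws of the couplings. For a typical graph above the critical rate, it
equals the paramagnetic minus the spin-glass free energy. It exceeds the random
coding exponent by an explicit amount, exponentially small in $P$.
\end{abstract}

\section{Introduction}

As $P\to\infty$, Derrida's $P$-spin model turns into a model with independent
energy levels \cite{D}. Sourlas \cite{S} used it as an error-correcting code in
the following way.

Let $G=(e_1,\dots,e_M)$, $M=\alpha N$, consist of independent uniform $P$-tuples
of spins, and write $\sigma_e=\prod_{i\in e}\sigma_i$. A uniform message
$\xi\in\{\pm1\}^N$ is sent as the numbers $\xi_{e_a}$. The channel reverses each
of them independently with probability $(1-m)/2$, where $0<m<1$. From the
received couplings $\tau_a$ one forms
\[
H(\sigma)=-\sum_a\tau_a\sigma_{e_a},\qquad Z=\sum_\sigma e^{-\beta H(\sigma)},
\qquad \tanh\beta=m .
\]
At this temperature the Gibbs measure is the posterior law of $\xi$ \cite{RN}.
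Put $g(m)=\frac{1+m}2\ln(1+m)+\frac{1-m}2\ln(1-m)$. We assume Shannon's
condition $\alpha g(m)>\ln2$ throughout.

At fixed $P$ a small positive fraction of the spins is always decoded wrongly.
The finite size effect is the probability of losing the magnetization. Write
$\bar\eta=N^{-1}\sum_i\eta_i$. For a Gibbs sample $\sigma$ and $0<q<1$ let
\[
\Err_q(G)=\Pr\big(|\overline{\sigma\xi}|\le q\ \big|\ G\big).
\]
This quantity also controls all other decoders. Given $\tau$, the configurations
$\xi$ and $\sigma$ are independent and identically distributed. By the triangle
inequality, for $q>1/2$ every decoder $\hat\xi$ therefore satisfies
\begin{equation}\label{opt}
\Pr\big(|\overline{\hat\xi\xi}|\le q\ \big|\ G\big)\ge\tfrac12\Err_{2q-1}(G).
\end{equation}

Allakhverdyan and Saakian \cite{AS} treated the energy levels as independent and
obtained the random coding exponent. To write it, define $\beta_c<\beta$ by
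$\alpha g(\tanh\beta_c)=\ln2$ and set
\[
b=\max(\beta_c,\beta/2),\qquad x=b/\beta,\qquad u=\tanh b,\qquad z=1/\cosh b .
\]
The exponent is
\[
\mathcal E_\infty=\ln2+\alpha\ln\cosh\beta-x^{-1}(\ln2+\alpha\ln\cosh b).
\]
We call the two subphases \emph{high rate} ($\beta_c>\beta/2$) and \emph{low
rate} ($\beta_c<\beta/2$). The finite $P$ corrections were left open in
\cite{AS}.

Exact exponents are known for fully random codes and random linear codes
\cite{G,BF}. For Sourlas codes of finite connectivity, the phase diagram was
studied by replicas \cite{VSK}, and the mutual information was found rigorously
\cite{CKPZ}. Gallager-type bounds exist for related sparse generator codes
\cite{Cai}. Average and typical exponents of parity-check codes of finite
connectivity were derived by non-rigorous replica and cavity methods
\cite{SMSK,MR}. We know of no exact exponent for the present model at fixed $P$.

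In this work we obtain it. Let $\EG$ be the average over $G$, and let $\Et$ be
the average over \emph{unbiased} independent signs $\tau_a$. Put
\[
Z_0=\Et Z=2^N\cosh^M\beta,\qquad B(G)=\Et\sqrt Z .
\]
We write $A\doteq A'$ if $\ln A-\ln A'=o(N)$ as $N\to\infty$, in probability
when these quantities are random.

\begin{theorem}\label{main}
Let $\beta_c\ne\beta/2$. There is $P_0(\alpha,m,q)$ such that the following
holds for every fixed $P\ge P_0$.
\begin{itemize}
\item[(a)] $\EG\,\Err_q\doteq \EG B^2/Z_0$.
\item[(b)] If $\alpha g(u^2)<\ln2$, then $\Err_q(G)\doteq B(G)^2/Z_0$.
\item[(c)] At high rate,
$-\frac1N\ln\Err_q(G)-\frac1N\big(\ln Z_0-\EG\Et\ln Z\big)\to0$ in probability.
\end{itemize}
\end{theorem}

The condition in (b) says that the rate $1/\alpha$ lies above the expurgation
rate of \cite{BF}. It always holds at high rate. The right-hand sides do not
depend on $q$, so by (\ref{opt}) they give the best exponent over all decoders
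when $q>1/2$.

For even $P$, the quantity $N^{-1}\EG\Et\ln Z$ converges to the M\'ezard--Parisi
infimum \cite[Theorem 2.1]{P}, \cite{OAI}. Part (c) then shows that the exponent
has a limit, equal to $\ln2+\alpha\ln\cosh\beta$ minus that infimum. Our proofs
do not use this result.

\begin{theorem}\label{corr}
Under the hypotheses of Theorem \ref{main}, the upper and lower limits of
$-N^{-1}\ln\EG\,\Err_q$ as $N\to\infty$ are both
\[
\mathcal E_\infty+(1+o_P(1))\,\frac Sx\,
\frac{e^{-\alpha P(1-z)}}{\sqrt{2\pi\alpha Pz}},\qquad
S=\sum_{j\in\mathbb Z}\Big[\cosh bj-\tfrac12(2\cosh\beta j)^x\Big]>0,
\]
where $o_P(1)\to0$ as $P\to\infty$. In case (b) the same holds in probability
for $-N^{-1}\ln\Err_q(G)$.
\end{theorem}

One half of Theorem \ref{main}(c) holds for every $P\ge2$; see Proposition
\ref{conv}.

In \cite{AS} the tuples are distinct sets of distinct spins. That event has
probability bounded below. Resampling the offending tuples changes $o(N)$ of
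them, except with superexponentially small probability, and each change moves
$\ln\Err_q$, $\ln B$ and $\ln Z$ by $O(1)$. Both theorems therefore hold in that
ensemble too.

Section 2 replaces the independence of levels by a decoupling of whole states.
Sections 3 and 4 apply it to the unbiased and the ferromagnetic model. Theorem
\ref{corr} is proved in Appendix A. We borrow the counting of states from
Monasson \cite{M}, interpolation by single couplings from Franz and Leone
\cite{FL}, disagreement percolation from van den Berg \cite{vdB}, and a Fourier
argument for disorder chaos from \cite{C,CKS}.

\section{Decoupling of states at finite $P$}

Positive constants $c,C$ depend only on $\alpha,m,q$, never on $P$. The number
$P$ is large and fixed, and ``whp'' means with probability tending to one as
$N\to\infty$. Let $\mathsf h$ be the binary entropy in nats, and put
\[
\eps=e^{-\alpha P(1-z)},\quad \kappa=P^{-3},\quad \Sigma=\ln2-\alpha g(u),\quad
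y_0=e^{\beta uM},\quad \Lambda_0=y_0e^{2N\Sigma}.
\]
At high rate $\Sigma=0$ and $x>1/2$. At low rate $\Sigma<0$ and $x=1/2$. In both
cases $2^N\cosh^Mb=e^{N\Sigma}y_0^x=\Lambda_0^x$, so
$\Lambda_0=Z_0e^{-N\mathcal E_\infty}$.

Fix $0<\delta\le\min(1/8,1-q)$ with $\mathsf h(\delta)\le\alpha(1-z)/8$. In case
(b) require also $\mathsf h(\delta)+\alpha g(u^2)<\ln2$.

\subsection*{States and first estimates}

Write $\tau\zeta=(\tau_a\zeta_{e_a})_a$, and let $|\zeta|$ be the number of
minus signs in $\zeta\in\{\pm1\}^N$. For $y>0$ define
\[
w(\tau)=e^{\beta\sum_a\tau_a},\qquad
Y(\tau)=\sum_{|\zeta|\le\delta N}w(\tau\zeta),\qquad
\psi_y=\frac{w}{Y+y},\qquad \cN_y=\sum_\sigma\psi_y(\tau\sigma).
\]
Here $Y(\tau\sigma)$ is the weight of the state around $\sigma$, and $\cN_y$ is
a soft count of the states of weight above $y$. Its moments at fixed $G$ are
\[
n(y)=\Et\cN_y,\qquad
n_2(y)=\Et\sum_{|\overline{\sigma\sigma'}|\le1-\delta}
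\psi_y(\tau\sigma)\psi_y(\tau\sigma').
\]
Deleting a coupling changes $\ln\psi_y$ by at most $2\beta$, and
$|\partial\ln\psi_y/\partial\ln y|\le1$.

We call the law proportional to $w(\tau\zeta)$ on $|\zeta|\le\delta N$ the
\emph{inner measure}. We say that $\tau$ is \emph{$s$-tight} if this law gives
mass at most $1/N$ to $|\zeta|>sN$.

Let $E_u$ and $\Pr_u$ refer to independent signs of mean $u$. Then
\[
n(y)=e^{N\Sigma}(y_0/y)^x\cM(y),\qquad \cM(y):=E_u[\psi_y\,(y/w)^x].
\]
We have $\psi_y\le(w/y)^{x'}$ for all $x'\in[0,1]$, and in particular $\cM\le1$.
Write $y=y_0e^{Nv}$ and $x'=x+\lambda$. Hoeffding's lemma gives
\begin{equation}\label{first}
n(y)\le\bar n(y):=\min_{-x\le\lambda\le1-x}
e^{N[\Sigma-(x+\lambda)v+\alpha\beta^2\lambda^2/2]},\qquad
\EG n_2(y)\le(N+1)\bar n(y)^2 .
\end{equation}
For the second bound, a pair with overlap $r$ gains a factor at most
$(1+|r|^P)^M$. Such pairs form a fraction at most $e^{-Nr^2/2}$ of all pairs,
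and $\alpha|r|^P\le r^2/2$ for $|r|\le1-\delta$.

Let $\cY=\{y:|v|\le\kappa\}$. Taking $\lambda=\pm c\kappa$, we obtain
\begin{equation}\label{tail}
y\min(1,\bar n)^2\le y\bar n^{1/x}\le\Lambda_0e^{-c\kappa|v|N}
\qquad(y\notin\cY).
\end{equation}

Next put $\Omega_\zeta=w(\tau\zeta)/w(\tau)$. Since $E_ue^{-b\tau_a}=z$,
\begin{equation}\label{flip}
\sum_{|\zeta|=sN}\EG E_u\Omega_\zeta^{x/2}\le e^{N\varphi(s)},\qquad
\varphi(s)=\mathsf h(s)-\tfrac\alpha2(1-z)\big(1-(1-2s)^P\big).
\end{equation}
For $s\le\kappa$ we have $\varphi(s)\le s\ln(C\eps/s)$. For
$\kappa\le s\le\delta$, the bound $1-(1-2s)^P\ge\frac12\min(Ps,1)$ gives
$\varphi(s)\le-c\min(Ps,1)$. Subadditivity of $t^{x/2}$ and Markov's inequality
now yield
\begin{equation}\label{tight}
\EG E_u(Y/w)^{x/2}\le e^{C\eps N},\qquad
\EG\,{\textstyle\Pr_u}(\tau\mbox{ is not $s$-tight})\le e^{-cPsN}
\quad(\eps^{3/4}\le s\le\kappa).
\end{equation}

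We shall also need tilted graphs. Call a law of $G$ with density $V$
\emph{smooth} if replacing one tuple changes $\ln V$ by at most $8\beta$. Call
it \emph{admissible} if in addition $V\le e^{P\eps N}$. Under a smooth law each
tuple has conditional density at most $C$. Sequential rejection sampling then
gives:

\medskip
(R) \emph{$G$ can be realized so that whp it is a subfamily of $CM$ independent
uniform tuples.}
\medskip

Suppose $V\le e^{\rho N}$ with $\rho\le P\eps$. By (\ref{tight}), whp $G$ is
such that the inequalities $Y/w\le e^{C(\rho+\eps)N}$ and
$|\ln(w/y_0)|\le N^{2/3}$ hold together with $\Pr_u$-probability at least $1/2$.
Hence $\cM(y_0)\ge e^{-C(\rho+\eps)N}$. It follows that whp
\begin{equation}\label{low}
\min_{\cY}n\ge e^{N(\Sigma-2\kappa)},\qquad
\Lambda:=\max_{y\in\cY}y\min(1,n(y))^2\ge\Lambda_0e^{-C(\rho+\eps)N}.
\end{equation}

\subsection*{The decoupling}

\begin{proposition}\label{dec}
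Uniformly in $y\in\cY$:
\begin{itemize}
\item[(i)] $\EG n_2(y)\doteq\EG\,n(y)^2$;
\item[(ii)] if $\alpha g(u^2)<\ln2$, then $n_2(y)\doteq n(y)^2$ under every
admissible law.
\end{itemize}
\end{proposition}

\begin{proof}
The logarithms are Lipschitz in $\ln y$, so it is enough to treat one sequence
$y\in\cY$. For $0\le t\le M$ put
\[
n^{(t)}=2^N\sum_{|\bar\eta|\le1-\delta}E_{\tau^1}E_{\tau^2}\,
\psi_y(\tau^1)\psi_y(\tau^2)\prod_{a\le t}(1+\tau^1_a\tau^2_a\eta_{e_a}),
\]
where $\tau^1,\tau^2$ are independent and unbiased. Then $n^{(0)}=(1-o(1))n^2$
and $n^{(M)}=n_2$. Each factor of the product averages to one over its signs.
Deleting a coupling therefore changes $\ln n^{(t)}$ by at most $4\beta$.

Let $\langle\cdot\rangle$ be the average over $\omega=(\eta,\tau^1,\tau^2)$ with
the weights appearing in $n^{(t)}$. The same brackets will denote the average
over independent copies of $\omega$. We treat the two cases together.
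\begin{itemize}
\item In case (i), put $\ell=1$ and let $\gamma$ be the smooth law with density
proportional to $n^{(t)}$.
\item In case (ii), put $\ell=2$ and let $\gamma$ be the given admissible law.
\end{itemize}
Let $\nu$ be the joint law of $G\sim\gamma$ and $\omega$. Consider any sequence
$t=t_N$ satisfying
\begin{equation}\label{H}
\EG n^{(t)}\ge e^{N(2\Sigma-5\kappa)}\ \mbox{ in case (i)},\qquad
n^{(t)}\ge e^{N(2\Sigma-5\kappa)}\mbox{ whp in case (ii)}.
\end{equation}
We shall prove that
\begin{equation}\label{claim}
E_\gamma\langle\tau^1_a\tau^2_a\eta_{e_a}\rangle^\ell\to0,\qquad a=t+1 .
\end{equation}

This is sufficient. The ratio
$n^{(t+1)}/n^{(t)}=1+\langle\tau^1_a\tau^2_a\eta_{e_a}\rangle$ lies in $[c,2]$.
So (\ref{claim}) says that the increment of $\ln\EG n^{(t)}$ in case (i), or the
mean absolute increment of $\ln n^{(t)}$ in case (ii), tends to zero. By
(\ref{low}), condition (\ref{H}) holds for $t\le c\kappa N$. Once the total
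increment up to $t_0$ is known to be $o(N)$, it holds for $t\le t_0+c\kappa N$.
A bounded number of such rounds reaches $t=M$.

\smallskip\noindent\emph{Step 1: a priori bounds.}
Define a reference law $\mathbb P$ as follows. The vector $\eta$ is uniform on
$|\bar\eta|\le1-\delta$. Given $\eta$, the triples $(e_a,\tau_a^1,\tau_a^2)$ are
independent, with densities proportional to
\[
(1+u\tau_a^1)(1+u\tau_a^2)(1+1_{a\le t}\,\tau^1_a\tau^2_a\eta_{e_a}).
\]
From $\psi_y\le(w/y)^x$ and (\ref{H}) we get, for every event $\mathcal A$,
\begin{equation}\label{transfer}
\nu(\mathcal A)\le e^{C\kappa N}\mathbb P(\mathcal A)+o(1).
\end{equation}
Events with $\mathbb P$-probability at most $e^{-cN/P^2}$ are therefore
negligible. One such event is $|\bar\eta|>1/P$.

Given $|\bar\eta|\le1/P$, the bound (\ref{flip}) holds under $\mathbb P$ for
$\tau^1$ and for $\tau^2$, with $O(2^{-P})$ added to $\varphi$. Indeed, all new
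terms contain $\bar\eta^P$ or $\overline{\eta\zeta}^{\,P}$, and
$|\overline{\eta\zeta}|\le1/P+2\delta\le1/2$. Hence under $\nu$, whp,
\begin{equation}\label{apriori}
|\bar\eta|\le1/P\quad\mbox{and}\quad\tau^1,\tau^2\mbox{ are $\kappa$-tight}.
\end{equation}

In case (ii) we also need $|\overline{\eta\eta'}|\le1/P$ whp, for two copies on
the same graph. On the event in (\ref{H}), the conditional probability of $\eta$
given $G$ is at most $2^{-N}e^{C\kappa N}U(\eta)$, where
$U(\eta)=\prod_{a\le t}(1+u^2\eta_{e_a})$.

If $|\overline{\eta\eta'}|\le1-\delta$, then
$\EG\,U(\eta)U(\eta')\le(1+3(1-\delta)^P)^M$. So the range
$1/P<|\overline{\eta\eta'}|\le1-\delta$ has probability at most
$e^{-N/(2P^2)+C\kappa N}+o(1)$.

Under $\mathbb P$, given $\eta$, the quantity $\ln U(\eta)$ is a sum of $t$
bounded independent terms of mean $g(u^2)+O((1-\delta)^P)$. By
(\ref{transfer}), whp $\ln U(\eta')\le N(\alpha g(u^2)+1/P)$. At most
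$2e^{N\mathsf h(\delta)}$ vectors $\eta'$ satisfy
$|\overline{\eta\eta'}|>1-\delta$. Their contribution tends to zero because
$\mathsf h(\delta)+\alpha g(u^2)<\ln2$.

\smallskip\noindent\emph{Step 2: spins inside a state decorrelate.}
Take the inner measure of $\tau^1$; the argument for $\tau^2$ is the same. Let
$\zeta,\zeta'$ be independent samples, so that $2\Cov(\zeta_i,\zeta_k)$ is the
mean of $(\zeta_i-\zeta_i')(\zeta_k-\zeta'_k)$. By (\ref{apriori}) we may
restrict to $|\zeta|+|\zeta'|\le2\kappa N$.

Call two spins neighbours if they share a tuple. Exchange $\zeta$ and $\zeta'$
on the connected component of $i$ in the set where they disagree. This preserves
the restriction and the weight. It reverses the sign of the product unless $k$
lies in that component.

By (R), only $o(N^2)$ pairs $(i,k)$ are within any fixed distance $r$. Any other
pair in one component gives a path from $i$ through $r$ distinct couplings and
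$r+1$ distinct disagreeing spins. To count these paths, fix the $r$ couplings
and two entries in each. Deleting these couplings changes the inner measure by a
density at most $C^r$. Given all other data, their tuples have density at most
$C^r$ under $\nu$. The disagreement set has at most $2\kappa N$ spins, so the
expected number of paths is at most
\[
C^rM^rP^{2r}(2\kappa)^{r+1}N^{1-r}\le N(C/P)^r .
\]
Letting $N\to\infty$ and then $r\to\infty$ shows that
$N^{-2}\sum_{i,k}|\Cov(\zeta_i,\zeta_k)|\to0$ in probability. By
Cauchy--Schwarz,
\[
\chi:=\sup_{|f|\le1}N^{-1}\sum_i|\Cov(\zeta_i,f(\zeta))|\to0
\quad\mbox{in probability}.
\]

We use two consequences. First, a bounded number of uniformly chosen spins are
asymptotically independent. Second, a change of the inner measure by a density
at most $K$ moves the magnetizations by at most $K\chi$ on average, and
multiplies $\chi$ by at most $2K$. This applies in particular when a bounded
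number of couplings is deleted.

\smallskip\noindent\emph{Step 3: the cavity inequality.}
Let $\mu_i^1,\mu_i^2$ be the inner magnetizations for $\tau^1,\tau^2$. For a
pair $\bj=(j_1,j_2)$ of non-negative integers put $|\bj|=j_1+j_2$ and
\[
X^{\bj}_i=\eta_i(\mu^1_i)^{j_1}(\mu^2_i)^{j_2},\qquad
Q_{\bj}=\frac1N\sum_i\prod_{r=1}^\ell X_i^{\bj}(\omega^r),\qquad
\Delta_{\bj}=\limsup_N E_\gamma\langle Q_{\bj}^2\rangle .
\]
Step 1 and the inequality $|1-\mu^j|\le j(1-\mu)$ give
\begin{equation}\label{Qsmall}
|Q_{\bj}|\le1/P+5\kappa|\bj|\qquad\mbox{whp}.
\end{equation}
We show that all $\Delta_{\bj}$ vanish.

For independent uniform spins $i,i'$ we have
$E_\gamma\langle Q_{\bj}^2\rangle
=E_\gamma\langle X_i^{\bj}X_{i'}^{\bj}\rangle^\ell$.
Let $\partial i$ be the set of couplings containing $i$, and let
$d=|\partial i|$. We restrict for now to $d\le d_0$. By (R), whp $i$ occurs only
once in each of these couplings. Delete them, and mark the resulting system by a
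minus sign.

Given the reduced system, the other entries of the deleted tuples have density
at most $C^d$. In the reduced system the spin $\zeta_i$ is free, up to an error
$o(1)$, by tightness. Put $\theta_a=\prod_{k\in e_a\setminus i}\mu_k^-$ and
$A_\pm=\prod_{a\in\partial i}(1\pm m\tau_a\theta_a)$. For each of
$\tau^1,\tau^2$, Step 2 gives, up to $o(1)$ in probability,
\begin{equation}\label{cav}
\mu_i=\frac{A_+-A_-}{A_++A_-},\qquad
\frac{\psi_y}{\psi_y^-}=
\frac{\exp(\beta\sum_{a\in\partial i}\tau_a)}
{1-\vartheta+\frac12\vartheta(A_++A_-)\cosh^d\beta},\qquad
\vartheta=\frac{Y^-}{Y^-+y}.
\end{equation}
Let $\Phi$ be $(\mu^1_i)^{j_1}(\mu^2_i)^{j_2}$ times the two ratios
$\psi_y/\psi_y^-$, all evaluated by (\ref{cav}).

The main point is a bound on $\Phi$ that does not depend on $\bj$. As a function
of a single $\theta_a$,
\[
\mu_i=\frac{\mu'+m\tau_a\theta_a}{1+\mu'm\tau_a\theta_a}
\quad\mbox{for some }\mu'\in(-1,1).
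\]
Thus $|\mu_i|\le1$ for all complex $|\theta_a|\le m^{-1/2}$. In the same disc
the last denominator in the formula for $\psi_y/\psi_y^-$ has real part at least
$C^{-d}$. By Cauchy's estimate, the coefficient of
$(\theta^1_a)^{j_1'}(\theta_a^2)^{j_2'}$ in $\Phi$ is at most $C^dm^{|\bj'|/2}$
in absolute value, \emph{uniformly in} $\bj$.

Expanding the interpolation factors of the deleted couplings, we get
\[
\langle X^{\bj}_iX^{\bj}_{i'}\rangle
=\frac{n^{(t),-}}{n^{(t)}}\sum_{J}\mathcal I_J+o(1),\qquad
\mathcal I_J=\Big\langle E_{\partial i}\,\eta_i\,\Phi\,X^{\bj,-}_{i'}
\prod_{a\in J}\tau^1_a\tau^2_a\eta_{e_a}\Big\rangle^- .
\]
Here $J$ runs over the subsets of $\{a\in\partial i:a\le t\}$, and
$E_{\partial i}$ averages over the deleted signs.

The term $J=\emptyset$ is odd in $\eta_i$. The reduced weights are even in
$\eta_i$, except at the boundary $|\bar\eta|\approx1-\delta$, which is
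negligible by (\ref{apriori}). So this term is $o(1)$.

For $J\ne\emptyset$ choose $a\in J$ and expand $\Phi$ in
$\theta_a^1,\theta_a^2$. This gives
\[
\mathcal I_J=\sum_{\bj'}m^{|\bj'|/2}\Big\langle\Theta_{\bj'}\,X^{\bj,-}_{i'}
\prod_{k\in e_a\setminus i}X_k^{\bj',-}\Big\rangle^- ,
\]
where $|\Theta_{\bj'}|\le C^d$, and $\Theta_{\bj'}$ depends neither on $i'$ nor
on $e_a\setminus i$. Average the $\ell$-th power of the last bracket uniformly
over $i'$ and $e_a\setminus i$. The result has absolute value at most
$C^d\langle|Q^-_{\bj}||Q^-_{\bj'}|^{P-1}\rangle^-+o(1)$.

We may use this uniform average in both cases.
\begin{itemize}
\item For $\ell=1$, the conditional density of the deleted entries is
proportional to $n^{(t)}/n^{(t),-}$. It cancels the prefactor, leaving a
normalization at most $C^d$.
\item For $\ell=2$, we bound both the density and the prefactor by $C^d$, and
apply Cauchy--Schwarz to the sums over $J$ and $\bj'$.
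\end{itemize}
Restoring the couplings costs another factor $C^d$, and changes each $Q$ by
$o(1)$ by Step 2. Altogether,
\[
E_\gamma\langle Q_{\bj}^2\rangle\le
E_\gamma\Big[1_{d\le d_0}C^{d}\sum_{\bj'}m^{|\bj'|/2}
\langle|Q_{\bj}||Q_{\bj'}|^{P-1}\rangle\Big]+\gamma(d>d_0)+o(1).
\]
By (R), the average of $1_{d\le d_0}C^d$ over $i$ is whp at most $e^{CP}$, for
every $d_0$. Also $\limsup_N\gamma(d>d_0)\to0$ as $d_0\to\infty$. Using
(\ref{Qsmall}) and Cauchy--Schwarz, we conclude that
\[
\Delta_{\bj}\le e^{CP}\sum_{\bj'}m^{|\bj'|/2}
\big(P^{-1}+5\kappa|\bj'|\big)^{P-2}\sqrt{\Delta_{\bj}\Delta_{\bj'}}
\le Ce^{CP}P^{2-P}\sup_{\bj'}\Delta_{\bj'} .
\]
The last step uses $(1+5|\bj'|/P^2)^{P-2}\le e^{5|\bj'|/P}$. For large $P$ the
coefficient is less than one, so every $\Delta_{\bj}$ is zero.

\smallskip\noindent\emph{Step 4: the increment.}
Delete only the coupling $a=t+1$, and put $\theta=\prod_{k\in e_a}\mu_k^-$. By
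Step 2,
\[
\frac{\psi_y}{\psi_y^-}=
\frac{e^{\beta\tau_a}}{1-\vartheta+\vartheta(1+m\tau_a\theta)\cosh\beta}+o(1).
\]
This function is analytic and bounded by $C$ for $|\theta|\le m^{-1/2}$. Expand
it for both copies and average over $e_a$ as in Step 3. The absolute value of
the left side of (\ref{claim}) is then at most
$C\sum_{\bj}m^{|\bj|/2}E_\gamma\langle|Q_{\bj}|^P\rangle+o(1)$, which tends to
zero.
\end{proof}

\section{Paramagnetic and spin-glass phases}

We now keep $\beta$ fixed and consider unbiased couplings. The paramagnetic
value of the partition function is $Z_0$. This section expresses $B$, and at
high rate also the spin-glass free energy, through $\Lambda$.

\begin{lemma}\label{half}
If $\alpha g(u^2)<\ln2$, then $B^2\doteq\Lambda$ under every admissible law. At
low rate,
$\EG B^2\doteq\EG\Lambda\doteq\max_{\cY}y\,\EG\,n(y)^2$.
\end{lemma}

\begin{proof}
We have $\sqrt Z=\pi^{-1}\int_0^\infty Z(Z+y)^{-1}y^{-1/2}dy$ and
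$Z/(Z+y)\le\min(1,\cN_y)$. By (\ref{tail}),
\[
B\le CN\sqrt\Lambda+\sqrt{\Lambda_0}\,e^{-c\kappa^2N},
\]
and by (\ref{low}) the last term is negligible.

For the lower bound, note that $\psi_y(\tau\sigma')$ sums to at most one over
any set of diameter at most $\delta N$. The configurations with
$|\overline{\sigma\sigma'}|>1-\delta$ form two such sets. Hence
\begin{equation}\label{second}
\Et\cN_y^2\le n_2+2n .
\end{equation}
Since $Z\ge y\cN_y$, H\"older's inequality gives $B^2\ge yn^3/(n_2+2n)$.
Proposition \ref{dec}(ii) now proves the first assertion.

At low rate, (\ref{first}) gives $n<1$ on $\cY$ and
\[
\EG[n^2;\,n_2>n]\le\bar n\,\EG n_2\le e^{N(3\Sigma+C\kappa)} .
\]
This is negligible compared with $\EG n^2\ge e^{N(2\Sigma-C\kappa)}$. So
$\EG B^2\ge y\,\EG n^2/4$ for all $y\in\cY$. Finally, the maximum over $y$ can
be exchanged with $\EG$ at the cost of a factor $O(N)$, by using a grid in
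$\ln y$.
\end{proof}

The next lemma lowers $y$ to the level at which states typically exist. Put
$\iota=\eps^{4/5}$.

\begin{lemma}\label{descent}
At high rate, under an admissible law, the following holds whp. For every
$y\in\cY$ with $n(y)\le1$ and $\cM(y)\ge e^{-\iota N/2}$ there is $y'\in\cY$
with
\[
1<n(y')\le e^{2\beta},\qquad y'n(y')^2\ge y\,n(y)^2,\qquad
\cM(y')\ge\cM(y)e^{-C\eps^{16/15}N}.
\]
\end{lemma}

\begin{proof}
By (\ref{tight}), whp $\Pr_u(\tau\mbox{ is not $\eps^{3/4}$-tight})\le
e^{-\eps^{3/4}N}$. By (R) and a union bound, whp every set of at most
$\eps^{3/4}N$ spins meets at most $\eps^{7/10}N$ couplings. Fix such a graph.

Suppose that $n(y)\le1$ and $\cM(y)\ge e^{-\iota N}$. Then $v\ge-2\iota$, and
(\ref{first}) with $\lambda=\sqrt\iota$ gives $v\le C\sqrt\iota$. The law
proportional to $\psi_y(\tau)$ has density at most
$e^{\iota N}\min(1,(w/y)^{1-x})$ with respect to $\Pr_u$. Under this law,
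therefore, with probability $1-o(1)$ the vector $\tau$ is $\eps^{3/4}$-tight and
its number $j$ of minus signs is at most $\frac{1-u}2M+C\iota N$.

Let $\tau^a$ be obtained by changing $\tau_a=+1$ to $-1$, and let $p_a$ be the
inner probability that $\zeta_{e_a}=-1$. Then $w(\tau^a)=e^{-2\beta}w(\tau)$ and
$Y(\tau^a)\le e^{-2\beta}(1+e^{4\beta}p_a)Y(\tau)$. Hence
\[
\psi_{ye^{-2\beta}}(\tau^a)\ge(1-e^{4\beta}p_a)\psi_y(\tau).
\]
For tight $\tau$ we have $\sum_ap_a\le\eps^{7/10}N+\alpha$. Each $\tau$ has
$M-j$ images, and each image has $j+1$ preimages. Since $(1+u)/(1-u)=e^{2b}$,
summing over $\tau$ gives
\[
n(ye^{-2\beta})\ge e^{2b-\eps^{2/3}}n(y).
\]

This step does not decrease $yn^2$, because $2b>\beta$. It decreases $\ln\cM$ by
at most $\eps^{2/3}$. Repeat it while $n\le1$. At most $C\sqrt\iota N$ steps fit
in the range of $v$ found above. The total loss is thus at most
$C\eps^{16/15}N<\iota N/2$, so the assumption on $\cM$ persists. The process
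must end with $1<n\le e^{2\beta}$.
\end{proof}

\begin{lemma}\label{quenched}
At high rate, $\exp(\Et\ln Z)\doteq B^2\doteq\Lambda$ under every admissible
law.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\exp(\Et\ln Z)\le B^2$. For the converse, let $y$
attain $\Lambda$. If $n(y)\le1$, then
$\cM(y)\ge(\Lambda/y_0)^x\ge e^{-CP\eps N}$, so Lemma \ref{descent} applies. In
either case there is $y'\in\cY$ with $n(y')\ge1$ and $y'\ge e^{-4\beta}\Lambda$.

By (\ref{second}), Proposition \ref{dec}(ii) and the Paley--Zygmund inequality,
$\cN_{y'}\ge1/2$ with probability $e^{-o(N)}$. On this event $Z\ge y'/2$. Each
sign changes $\ln Z$ by at most $2\beta$, so McDiarmid's inequality forces
$\Et\ln Z\ge\ln y'-o(N)$.
\end{proof}

\section{Ferromagnetic phase}

The joint law of $\xi$ and $\tau$ is $2^{-M}w(\tau\xi)/Z_0$. Hence
\[
F(G):=Z_0\,\Err_q(G)=\Et\Big[\frac1Z\sum_{|\overline{\sigma\sigma'}|\le q}
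w(\tau\sigma)w(\tau\sigma')\Big].
\]
To prove Theorem \ref{main} we compare $F$ with $B^2$.

\paragraph{Upper bound.}
Using $1/Z=\int_0^\infty(Z+y)^{-2}dy$ and $Y\le Z$, we find
\begin{equation}\label{upper}
F\le\int_0^\infty\min(1,n_2(y))\,dy .
\end{equation}
By (\ref{first}) and (\ref{tail}), the part of the integral outside $\cY$ has
mean at most $\Lambda_0e^{-c\kappa^2N}$. By (\ref{low}) it is negligible, under
any admissible law as well. Proposition \ref{dec} and Lemma \ref{half} then give
$F\le e^{o(N)}B^2$ whp under admissible laws in case (b). At low rate they also
give $\EG F\le e^{o(N)}\EG B^2$.

\paragraph{Lower bound at low rate.}
Take $y\in\cY$ and the measure of Proposition \ref{dec} at $t=M$. Then
$\tau^2=\tau^1\eta$, and (\ref{H}) holds. Put $Y^l=Y(\tau^l)$ for $l=1,2$, and
\[
\mathcal A=\{|\bar\eta|\le q,\ Z(\tau^1)\le2(Y^1+Y^2)+y\}.
\]
Since $(Y^1+y)(Y^2+y)\ge y(Y^1+Y^2+y)$, we have
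$F\ge\frac12\,y\,n_2(y)\langle1_{\mathcal A}\rangle$.

The configurations $\zeta$ with $\bar\zeta^P\ge(1-2\delta)^P$ or
$\overline{\eta\zeta}^{\,P}\ge(1-2\delta)^P$ contribute at most $2(Y^1+Y^2)$ to
$Z(\tau^1)$. For any other $\zeta$, the $\mathbb P$-mean of $w(\tau^1\zeta)^x$
given $\eta$ is
\[
\left[\cosh b\;\frac{1+u^2(\bar\eta^P+\bar\zeta^P+\overline{\eta\zeta}^{\,P})}
{1+u^2\bar\eta^P}\right]^M\le e^{\kappa N}\cosh^Mb .
\]
By subadditivity of $t^x$, these other configurations have total weight above
$y$ with $\mathbb P$-probability at most $e^{N(\Sigma+C\kappa)}$. As $\Sigma<0$,
(\ref{transfer}) and (\ref{apriori}) give $\nu(\mathcal A)\to1$.

Optimizing over $y$ (on a grid in $v$ in case (b)) and using Proposition
\ref{dec} and Lemma \ref{half}, we obtain (a) and (b) at low rate.

\paragraph{Lower bound at high rate.}
The following bound needs no assumption on $\alpha$ and no large $P$.

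\begin{proposition}\label{conv}
For all $P\ge2$ and $q>0$, under any smooth law, $\ln F\ge\Et\ln Z-o(N)$ whp.
\end{proposition}

\begin{proof}
Let $c_{ik}(\tau)$ be the Gibbs mean of $\sigma_i\sigma_k$. By gauge symmetry,
its Fourier coefficient $\hat c_{ik}(J)$ on a set $J$ of couplings vanishes
unless $\prod_{a\in J}\sigma_{e_a}\equiv\sigma_i\sigma_k$. If $|J|=r$, this
requires all but two of the $Pr$ entries to be paired with equal entries. By
(R), the number of such sets is $O(N^{r-(Pr-2)/2})=O(N)$ in probability, for
each fixed $r$.

Obtain $\tau'$ from $\tau$ by reversing each sign with probability
$\rho\in(0,1/2)$. The mean square overlap of Gibbs samples at $\tau$ and $\tau'$
is
\[
N^{-2}\sum_{i,k}\sum_J\hat c_{ik}(J)^2(1-2\rho)^{|J|}.
\]
By Parseval's identity and the count above, it tends to zero. So, with
probability $1-o(1)$, three things hold:
\begin{itemize}
\item pairs with overlap in $[-q,q]$ carry at least half of $Z(\tau)Z(\tau')$;
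\item $\tau$ and $\tau'$ differ in at most $2\rho M$ places;
\item $\ln Z(\tau)=\Et\ln Z+o(N)$.
\end{itemize}
These give $\ln F\ge\Et\ln Z-8\beta\rho M-o(N)$. Now let $\rho\to0$.
\end{proof}

Together with the upper bound and Lemma \ref{quenched}, this shows that at high
rate
\begin{equation}\label{all}
F\doteq B^2\doteq\exp(\Et\ln Z)\qquad\mbox{under every admissible law}.
\end{equation}
This proves (b). It also proves (c), because $\Et\ln Z$ concentrates in $G$.

\paragraph{The average at high rate.}
We have $B^2\le(\Et Z^x)^{1/x}\le\Lambda_0=y_0$. By (\ref{low}) and Lemma
\ref{half}, $\EG B^2\ge y_0e^{-C\eps N}$. The law with density proportional to
$B^2$ is therefore admissible, and (\ref{all}) gives
$\EG F\ge e^{-o(N)}\EG B^2$.

Put $y_1=y_0e^{P\eps N/2}$. In the same way, the law with density proportional
to $\min(F,y_1)$ is admissible, so $\EG\min(F,y_1)\le e^{o(N)}\EG B^2$. By
(\ref{upper}) and (\ref{first}),
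\[
\EG[F-\min(F,y_1)]\le\int_{y_1}^\infty\EG n_2\,dy\le
CNy_0e^{-(x-1/2)P\eps N},
\]
which is negligible. This completes the proof of Theorem \ref{main}.\qed

\paragraph{Zero temperature.}
Take $\xi_i\equiv1$. The ground-state decoder can fail only if
$\Omega_\zeta\ge1$ for some $\zeta$ with $|\bar\zeta|\le q$. As in
(\ref{first}),
\[
\sum_{|\bar\zeta|\le q}\EG\,\Omega_\zeta^x\le(N+1)2^Nw^{-x}\cosh^Mb .
\]
Following Gallager \cite{G}, raise this bound to the power $1/x-1$ and average
over the noise. The mean failure probability is then at most
$(N+1)e^{-N\mathcal E_\infty}$. For $q>1/2$, (\ref{opt}) places the $T=0$
exponent between $\mathcal E_\infty$ and the value in Theorem \ref{corr}. So the
$T=0$ exponent of \cite{AS} is correct at finite $P$ up to an error
$O(\eps/\sqrt P)$.

\section{Summary}

For large fixed $P$, the finite size effect in the ferromagnetic phase is
determined exactly by the half moment $\Et\sqrt Z$ of the unbiased model. For a
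typical graph at high rate, its exponent is the gap between the paramagnetic and
spin-glass values of $N^{-1}\ln Z$. The finite $P$ correction is positive and is
given by Theorem \ref{corr}. This does not contradict the sphere-packing bound,
because a small fraction of wrong spins is not counted as a failure.

We have not estimated $P_0$. We have not treated the single value
$\beta_c=\beta/2$, or typical graphs at or below the expurgation rate. Theorem
\ref{main} equates two exponents at each large $N$; their convergence follows
here only in case (c) with even $P$. At $T=0$ we have two-sided bounds, not an
exact value.

\appendix
\section{The finite $P$ correction}

Put $p=\eps/\sqrt{2\pi\alpha Pz}$. We prove that
\begin{equation}\label{goal}
\EG B^2\le\Lambda_0e^{-N(S-o_P(1))p/x},\qquad
\Lambda\ge\Lambda_0e^{-N(S+o_P(1))p/x}\quad\mbox{whp}.
\end{equation}
With Theorem \ref{main}, Lemma \ref{half} and Markov's inequality, this gives
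Theorem \ref{corr}.

Let $d_i$ be the number of occurrences of spin $i$ in $G$, and let
$h_i=\sum_{a:\,i\in e_a}\tau_a$ be its field. Define
\[
f(j)=1-(1+e^{-2\beta j})^{x-1},\qquad
0<f(j)\le\min(1,e^{-2\beta j})\le e^{-bj}.
\]
Symmetrizing in $j$ shows that $\sum_je^{bj}f(j)=S$.

For a sum $h$ of $d$ signs put $f_K(d)=E_u[f(h);|h|\le K]$, so that
$f_K(d)\le z^d$. If $d$ is Poisson with mean $\alpha P$, then
$\Pr(h=j)=e^{bj-\alpha P}I_{|j|}(\alpha Pz)$. The Bessel functions satisfy
$I_{|j|}(t)\le I_0(t)$ and $I_{|j|}(t)\sim e^t/\sqrt{2\pi t}$. So for
$K\le\infty$,
\begin{equation}\label{bessel}
Ef_K(d)=(S_K+o_P(1))\,p,\qquad S_K=\sum_{|j|\le K}e^{bj}f(j).
\end{equation}

\paragraph{Upper bound.}
Since $Z^x\le\sum_\sigma w(\tau\sigma)Y(\tau\sigma)^{x-1}$, we have
\[
B^2\le\Lambda_0\big(E_u(Y/w)^{x-1}\big)^{1/x}.
\]
Call a spin \emph{regular} if $\alpha Pz/2\le d_i\le2\alpha P$, it occurs twice
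in no tuple, and it shares at most one tuple with any other spin. Apply (R) to
the smooth law proportional to $B^2$. It shows that in $\EG B^2$ we may restrict
to graphs where the last two conditions fail for only $o(N)$ spins.

Fix $K<\infty$. Let $\mathcal V$ consist of the regular spins with $|h_i|\le K$
that have no regular neighbour $k$ with $|h_k|\le K$. These spins can be flipped
independently, so
\[
(Y/w)^{x-1}\le\prod_{i\in\mathcal V}(1-f(h_i))+e^{-c_KN}.
\]
The last term covers the case $|\mathcal V|>\delta N$, and $c_K>0$ does not
depend on $P$.

Mark each $i\in\mathcal V$ independently with probability $f(h_i)$. The product
is then the conditional probability that no spin is marked. We use Suen's
inequality \cite[Theorem 2]{J}: for events with a dependency graph, the
probability that none occurs is at most $\exp(-a_1+a_2e^{2a_3})$. Here $a_1$ is
the sum of their probabilities, $a_2$ is the sum of joint probabilities over the
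edges, and $a_3$ is the largest sum of probabilities over a neighbourhood.

Our dependency graph has degree at most $CP^6$, and $f_K(d_i)\le e^{-cP}$ for
regular $i$. Given the signs at $i$, a regular neighbour $k$ has $|h_k|\le K$
with probability at most $C_Kz^{d_k-1}$. So a regular spin $i$ is marked with
probability $(1-o_P(1))f_K(d_i)$. Neighbouring spins are never both marked, and
any other two are both marked with probability at most $f_K(d_i)f_K(d_k)$.
Therefore
\[
E_u\prod_{i\in\mathcal V}(1-f(h_i))\le
\exp\Big(-(1-o_P(1))\sum_{i\ \rm regular}f_K(d_i)\Big).
\]

In the average over $G$, replace the multinomial degrees by independent Poisson
variables, at the cost of a factor $O(\sqrt N)$. Degrees outside the regular
range contribute only $\eps e^{-cP}$ to (\ref{bessel}), because
$f_K(d)\le z^d$. This proves the first part of (\ref{goal}) with $S_K$ in place
of $S$. Now let $K\to\infty$.

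\paragraph{Lower bound.}
A set of flipped spins splits into connected components, and its weight is the
product of their weights. Hence $Y/w\le\prod_\Gamma(1+\Omega_\Gamma)$, where
$\Gamma$ runs over the non-empty connected sets of at most $\delta N$ spins. The
functions $(1+\Omega_\Gamma)^{x-1}$ and $1_{w\ge y_0}$ are increasing in $\tau$.
Harris's inequality gives
\[
E_u[(Y/w)^{x-1};\,w\ge y_0]\ge\tfrac13e^{-W},\qquad
W=-\sum_\Gamma\ln E_u(1+\Omega_\Gamma)^{x-1}.
\]
Single spins contribute $-N\,E\ln(1-f_\infty(d))+o(N)$ to $\EG W$. This equals
$N(S+o_P(1))p$, by (\ref{bessel}) and $Ez^{2d}=e^{-\alpha P(1-z^2)}=o_P(1)\,p$.

By Jensen's inequality, any other $\Gamma$ contributes at most
$(2/x)E_u\Omega_\Gamma^{x/2}$. By (\ref{flip}), the sets with more than
$\kappa N$ spins give $o(1)$ in total.

Now let $|\Gamma|=k=sN$ with $s\le\kappa$, and let $r_a$ be the number of
entries of $e_a$ in $\Gamma$. Connectedness implies $\sum_a(r_a-1)_+\ge k-1$.
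Put $L=1/(P^2s)\ge1$. For one coupling, the mean of
$z^{1(r_a\,{\rm odd})}L^{(r_a-1)_+}$ is at most
\[
(1-s)^P+zPs+\sum_{r\ge2}\frac{(Ps)^rL^{r-1}}{r!}\le1-(1-z)Ps+2s .
\]
So the connected sets of size $k$ contribute at most
$C\binom NkL^{1-k}(e^{2\alpha}\eps)^k\le N(CP^2\eps)^k$. The sum over $k\ge2$ is
$O(NP^4\eps^2)$. By Markov's inequality, $W\le N(S+o_P(1))p$ with probability at
least $1/(P+1)$.

Integrating over $Y\le y\le2Y$ shows that
\[
\int_{y_0}^\infty\cM(y)\frac{dy}y\ge c\,E_u[(Y/w)^{x-1};\,w\ge y_0].
\]
By (\ref{first}), the part of this integral outside $\cY$ is negligible. So,
with probability bounded away from zero, some $y\in\cY$ with $y\ge y_0$ has
$\cM(y)\ge e^{-N(S+o_P(1))p}$. For this $y$ we have $n(y)\le1$.

At low rate, $\Lambda\ge y\,n(y)^2=\Lambda_0\cM(y)^2$. At high rate, Lemma
\ref{descent} gives
\[
\Lambda\ge y'=y_0\big(\cM(y')/n(y')\big)^{1/x},
\]
and the loss $\eps^{16/15}$ is $o_P(1)\,p$. In both cases the second part of
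(\ref{goal}) holds with probability bounded away from zero. Replacing one tuple
changes $\ln\Lambda$ by $O(1)$, so by McDiarmid's inequality it holds whp.\qed

\end{document}
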